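\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
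\newcommand{\fr}{\mathfrak{r}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cenv}{\mathrm{C}^*_{\mathrm{env}}}
\newcommand{\ol}{\overline}
\newcommand{\qand}{\quad\text{and}\quad}
\begin{document}

\title{Stable isometries and Morita equivalence for operator systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every linear order isomorphism between the stabilisations of two operator systems is the direct sum of a complete order isomorphism and a complete order anti-isomorphism.
We prove the analogous statement for surjective linear isometries between the stabilisations of two operator spaces, one of which is unital.
We deduce that two operator systems are $\Delta$-equivalent if and only if their stabilisations are linked by a $2$-positive surjective isometry, and that the quasi-state space of the stabilisation is a complete invariant for $\Delta$-equivalence up to taking the opposite of a direct summand.
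Examples show that positivity, the norm, the opposite and the unit are all needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Morita theory entered operator algebras through the work of M. Rieffel \cite{Rie}.
Soon afterwards, L. Brown, P. Green and M. Rieffel \cite{BGR} proved that $\sigma$-unital C*-algebras are strongly Morita equivalent exactly when they become isomorphic after tensoring with the algebra $\fK$ of compact operators.
A version for operator spaces, based on $\Delta$-equivalence, was obtained in \cite{EK}, and stabilisations of operator systems appeared in the work of A. Connes and W. van Suijlekom on spectral truncations \cite{CS}.

The Morita theory of operator systems is due to G. Eleftherakis, E. Kakariadis and I. Todorov \cite{EKT}.
Their stable isomorphism theorem says that $\S$ and $\T$ are $\Delta$-equivalent if and only if there is a completely positive complete isometry from $\S\otimes\fK$ onto $\T\otimes\fK$.
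Later work has provided a characterisation by tensor factorisations \cite{EKT2}, a version for dual operator systems and a unitary implementation of the stable isomorphism \cite{Kou}, and a description for quantum graphs \cite{CHKP}.
The stable isomorphisms in this literature are assumed to preserve the matricial structure at every level.

In this paper we remove that assumption.
We prove that the following are equivalent for operator systems $\S$ and $\T$ (Theorem \ref{T:main}):
\begin{enumerate}
\item[(i)] $\S=\S_1\oplus\S_2$ and $\T=\T_1\oplus\T_2$, where $\S_1\sim_\Delta\T_1$ and $\S_2\sim_\Delta\T_2^{\op}$;
\item[(ii)] there is a positive linear isometry from $\S\otimes\fK$ onto $\T\otimes\fK$;
\item[(iii)] the quasi-state spaces of $\S\otimes\fK$ and $\T\otimes\fK$ are affinely homeomorphic.
\end{enumerate}
If the isometry is $2$-positive then the second summands vanish, and $\S\sim_\Delta\T$.
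In fact the order and the norm are rigid separately.
Every order isomorphism between stabilised operator systems splits into a complete order isomorphism and a complete order anti-isomorphism (Theorem \ref{T:order}), and every surjective linear isometry defined on a stabilised unital operator space splits in the corresponding way (Theorem \ref{T:metric}).
This is not a formal consequence of the identification $M_n(\fK)\simeq\fK$, which the maps need not respect; indeed, Theorem \ref{T:metric} is false without a unit (Example \ref{E:unit}).

The models for these results are R. Kadison's theorems on isometries and order isomorphisms of C*-algebras \cite{Kad1,Kad2}.
J. Arazy and B. Solel \cite{ArS} studied isometries of nonselfadjoint operator algebras, and B. Solel \cite{Sol} obtained a splitting of the above kind for Hilbert C*-modules.
Those arguments use a binary or ternary product, which an operator system does not have.
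We use instead hermitian operators, following G. Lumer \cite{Lum}, and order derivations, following A. Connes \cite{Con1} and E. Alfsen and F. Shultz \cite{AS}.
The link between hermitian operators and one-sided multipliers comes from \cite{BEZ}, and our commutator computations are in the tradition of \cite{Her,FMS}.

One point in \cite{EKT} needs correction.
In the version cited here, Theorem 3.8 lists the existence of a hermitian (that is, adjoint preserving) complete isometry between the stabilisations as a further equivalent of $\Delta$-equivalence.
This condition is strictly weaker (Example \ref{E:herm}), and Proposition \ref{P:twist} determines what it characterises.
That proposition also gives an independent proof that completely positive stable isomorphism implies $\Delta$-equivalence.

The paper is organised as follows.
Section \ref{s:prel} fixes notation and attaches a Lie algebra to a stabilisation.
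In Section \ref{s:lie} we find algebras of left and right multipliers among the ideals of this Lie algebra.
Section \ref{s:split} compares the ideals coming from two different stabilisations and proves the splitting theorems.
The characterisations of $\Delta$-equivalence are derived in Section \ref{s:delta}, and Section \ref{s:ex} contains the examples.

\section{Preliminaries}\label{s:prel}

\subsection{Stabilisations}

Operator spaces are complete, operator systems are unital, and $\otimes$ is the minimal tensor product; see \cite{BLM,Pau} for background.
Direct sums are $\ell^\infty$-sums, and zero summands are allowed.
We write $\fB=\B(\ell^2)$, denote its matrix units by $e_{ij}$, and set $e=e_{11}$ and $p_n=e_{11}+\dots+e_{nn}$.
A projection in $\fB$ is \emph{halving} if it has infinite rank and corank.
Every projection is a sum or a difference of two halving ones, so the latter span a dense subspace of $\fB$.
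For spaces of operators, $[\fm,\fn]$ is the linear span of the commutators $[x,y]$ with $x\in\fm$ and $y\in\fn$.

Let $\X$ be an operator space and $\Z=\X\otimes\fK$.
For $a\in\fB$ define operators on $\Z$ by
\[
\la(a)z=(1\otimes a)z,\qquad \rho(a)z=z(1\otimes a),\qquad \Gamma_a=\la(a)\rho(a^*).
\]
A \emph{Cuntz family} is a tuple of isometries $s_1,\dots,s_m\in\fB$ with $\sum_i s_is_i^*=1$.
For such a family, the map
\begin{equation}\label{eq:sigma}
\sigma\colon M_m(\Z)\to\Z;\quad [z_{ij}]\mapsto\sum_{i,j}\la(s_i)\rho(s_j^*)z_{ij}
\end{equation}
is unitarily implemented.
Hence it is an isometry, and an order isomorphism when $\X$ is an operator system.

The \emph{opposite} $\X^{\op}$ is obtained by giving $[x_{ij}]$ the norm (and the positivity) of $[x_{ji}]$.
A \emph{complete anti-isometry}, or a \emph{complete order anti-isomorphism}, is a complete isometry, or a complete order isomorphism, onto the opposite of the range.
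Transposition on $\fK$ identifies $(\X\otimes\fK)^{\op}$ with $\X^{\op}\otimes\fK$ and interchanges the two actions of $\fB$.
Thus each statement about $\la$ has a counterpart for $\rho$.

Suppose that $\X$ is an operator system.
Every selfadjoint $z\in\Z$ is a sum $\sum_k z_k$ of selfadjoint elements $z_k\in M_{n_k}(\X)$ with $\sum_k\|z_k\|\le2\|z\|$, and $\pm z\le\sum_k\|z_k\|\,1\otimes p_{n_k}$.
Therefore
\begin{equation}\label{eq:gen}
\text{every $z\in\Z$ equals $\textstyle\sum_{k=0}^3 i^kz_k$ with $z_k\ge0$ and $\|z_k\|\le\tfrac32\|z\|$.}
\end{equation}
In particular, positive maps between such spaces are bounded and hermitian.
The \emph{quasi-state space} $Q(\Z)$ is the weak* compact convex set of positive functionals of norm at most one.
A positive functional satisfies $\|f\|=\lim_nf(1\otimes p_n)$, so the norm is affine on $Q(\Z)$.
Evaluation is an isometric order isomorphism from $\Z_{\rm sa}$ onto the continuous real affine functions on $Q(\Z)$ vanishing at $0$; surjectivity follows from \cite[Corollary I.1.5]{Alf}.

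We will also use the following observation.
If $c$ is an idempotent on an operator system $\X$, and $c$ and $\id-c$ are completely positive, then $\X$ is the direct sum of the operator systems $c\X$ and $(\id-c)\X$, with units $c(1)$ and $1-c(1)$.

\subsection{Hermitian operators and order derivations}

We treat two settings in parallel.
In each we define a closed complex Lie subalgebra $\fg$ of $\B(\Z)$ containing $\la(\fB)$ and $\rho(\fB)$.

In the \emph{metric setting}, $\X$ is a non-zero operator space.
An operator $h\in\B(\Z)$ is \emph{hermitian} if $\exp(ith)$ is an isometry for all real $t$; equivalently, if $f(hz)$ is real whenever $\|f\|=\|z\|=f(z)=1$.
Let $\fg$ be the complex span of the hermitian operators.
It is closed, it has the involution $(h+ik)^\dagger=h-ik$, and $i[h,k]$ is hermitian when $h$ and $k$ are.
By the Vidav--Palmer theorem, a closed unital subalgebra of $\B(\Z)$ spanned by hermitian operators is a C*-algebra for the operator norm and $\dagger$.
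See \cite{BD} for these facts.
Note that $\la(a)^\dagger=\la(a^*)$ and $\rho(a)^\dagger=\rho(a^*)$.

In the \emph{order setting}, $\X$ is an operator system.
For $g\in\B(\Z)$ put $\ol g(z)=g(z^*)^*$, so that $\ol{\la(a)}=\rho(a^*)$.
An \emph{order derivation} is an operator $D=\ol D\in\B(\Z)$ such that $\exp(tD)$ is positive for all real $t$.
By the product formulae for exponentials, the order derivations form a closed real Lie algebra $\fd$.
Let $\fg=\fd+i\fd$.
Since $\exp(\la(a)+\rho(a^*))=\Gamma_{\exp a}$, we have $\la(a)+\rho(a^*)\in\fd$ for all $a$.
Applying this to $a$ and $ia$ gives $\la(a),\rho(a^*)\in\fg$.

\subsection{$\Delta$-equivalence}

Operator systems $\S$ and $\T$ are \emph{$\Delta$-equivalent} \cite{EKT} if they admit unital complete order embeddings in $\B(H)$ and $\B(K)$ for which there is a ternary ring of operators (TRO) $\M\subseteq\B(H,K)$ with
\[
\M^*\T\M\subseteq\S,\quad \M\S\M^*\subseteq\T,\quad I_H\in\ol{\rm span}\,\M^*\M,\quad I_K\in\ol{\rm span}\,\M\M^*.
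\]
We use three facts from \cite{EKT}.
\begin{enumerate}
\item[(F1)] If $\S\sim_\Delta\T$, there is a completely positive complete isometry from $\S\otimes\fK$ onto $\T\otimes\fK$ (Theorem 3.8, (i)$\Rightarrow$(ii)).
\item[(F2)] The ternary envelope of $\S\otimes\fK$ is $\cenv(\S)\otimes\fK$ (equation (2.2)).
\item[(F3)] $\Delta$-equivalent function systems are unitally order isomorphic (Theorem 6.1).
\end{enumerate}

\section{Multipliers as Lie ideals}\label{s:lie}

Unless stated otherwise, the results of this section hold in both settings.

\begin{lemma}\label{L:double}
We have $[[g,\la(a)],\rho(b)]=0$ for all $g\in\fg$ and $a,b\in\fB$.
\end{lemma}

\begin{proof}
It suffices to show that
\begin{equation}\label{eq:corner}
\la(p^\perp)\rho(q^\perp)\,g\,\la(p)\rho(q)=0
\end{equation}
for all halving projections $p,q$, because $[[g,\la(p)],\rho(q)]$ is a signed sum of four such terms.

In the metric setting we may assume that $g$ is hermitian.
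Put $P=\la(p^\perp)\rho(q^\perp)$, let $x$ be a unit vector in the range of $\la(p)\rho(q)$, and suppose that $Pgx\ne0$.
Set $y=Pgx/\|Pgx\|$ and choose a functional $f=f\circ P$ with $\|f\|=f(y)=1$.
For $|\zeta|\le1$ we have $\|y+\zeta x\|=1=f(y+\zeta x)$, so $f(gy)+\zeta f(gx)$ is real.
Hence $0=f(gx)=\|Pgx\|$, a contradiction.

In the order setting we may assume that $g\in\fd$.
If $ba=0$ and $z\ge0$, the curve $t\mapsto\Gamma_b\exp(tg)\Gamma_az$ lies in the positive cone and vanishes at $t=0$.
Its derivative there is both positive and negative, so $\Gamma_bg\Gamma_a=0$.
Fix a halving projection $p$ and put $p_x=\exp(x)p\exp(-x)$ for $x\in\fB$.
The function
\[
(x,y)\mapsto\la(1-p_x)\rho(1-p_y^*)\,g\,\la(p_x)\rho(p_y^*)
\]
is holomorphic in $x$, antiholomorphic in $y$, and vanishes for $x=y$.
By polarisation it vanishes identically.
Every halving projection is $p_x$ for some skew-adjoint $x$, and \eqref{eq:corner} follows.
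\end{proof}

In the next two proofs we write $a$ for $\la(a)$, and bimodule means $\la(\fB)$-sub-bimodule of $\B(\Z)$.

\begin{lemma}\label{L:bimod}
Let $\fm\subseteq\B(\Z)$ be a closed subspace with $[\la(\fB),\fm]\subseteq\fm$.
Then $\fm^\la:=[\la(\fB),\fm]$ is closed, and it is the largest $\la(\fB)$-bimodule contained in $\fm$.
\end{lemma}

\begin{proof}
Fix a Cuntz family $s_1,s_2$ and let $\fc=\{x\in\B(\Z)\mid s_1xs_2^*\in\fm\}$.
This space is closed and contains every bimodule contained in $\fm$.
It is itself a bimodule, since
\[
s_1axs_2^*=[s_1as_1^*,s_1xs_2^*]\qand s_1xas_2^*=[s_1xs_2^*,s_2as_2^*].
\]
Every unitary of $\fB$ is an exponential, so $\fm$ is invariant under conjugation by these unitaries.
Hence $\fc$ does not depend on the Cuntz family, and in particular $s_2\fc s_1^*\subseteq\fm$.

The map $\phi(x)=s_1xs_1^*+s_2xs_2^*$ on $\fc$ has norm at most $\sqrt2$, because $\|s_1z_1+s_2z_2\|^2\le\|z_1\|^2+\|z_2\|^2$ in $\Z$.
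Thus $2-\phi$ is invertible on $\fc$.
As $(2-\phi)(x)=\sum_i[s_i^*,s_ix]$, we obtain $\fc=[\fB,\fc]$.
For $x\in\fc$ and $a\in\fB$ we have
\[
s_1[a,x]s_1^*=[s_1as_2^*,s_2xs_1^*]-[s_1s_2^*,s_2xas_1^*]\in\fm.
\]
Therefore $s_1\fc s_1^*\subseteq\fm$, and likewise $s_2\fc s_2^*\subseteq\fm$.
Writing $x=\sum_{i,j}s_i(s_i^*xs_j)s_j^*$, we conclude that $\fc\subseteq\fm$.

Finally let $x\in\fm$ and $p=s_1s_1^*$.
Then $pxp^\perp=\frac12([p,[p,x]]+[p,x])\in\fm$, so $s_1^*xs_2\in\fc$ and $pxp^\perp\in\fc$.
Similarly $p^\perp xp\in\fc$, and hence $[p,x]\in\fc$.
Here $p$ can be any halving projection, so $[\fB,\fm]\subseteq\fc=[\fB,\fc]\subseteq[\fB,\fm]$.
\end{proof}

We set
\[
\fl:=[\la(\fB),\fg]\qand\fr:=[\rho(\fB),\fg].
\]
By Lemma \ref{L:bimod}, these are closed subspaces of $\fg$ containing $\la(\fB)$ and $\rho(\fB)$, respectively.

\begin{proposition}\label{P:ideal}
The spaces $\fl$ and $\fr$ are subalgebras of $\B(\Z)$, they are Lie ideals of $\fg$, and they commute with each other.
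If $\fn$ is a closed Lie ideal of $\fg$, then $[\fl,\fn]$ is contained in $\fn$ and is a closed two-sided ideal of the algebra $\fl$.
The same holds for $\fr$.
\end{proposition}

\begin{proof}
We have $\fn^\la\subseteq\fg^\la=\fl$.
For a Cuntz family $t_1,t_2,t_3$ and any $x,y\in\B(\Z)$,
\begin{equation}\label{eq:prod}
t_1xyt_3^*=[t_1xt_2^*,\,t_2yt_3^*].
\end{equation}
If one of $x,y$ is in $\fl$ and the other is in $\fn^\la$, this element lies in $\fn$.
It equals its own commutator with $t_1t_1^*$, so it lies in the bimodule $\fn^\la$, and therefore $xy\in\fn^\la$.
Taking $\fn=\fg$ shows that $\fl$ is an algebra, and in general $\fn^\la$ is an ideal of $\fl$.

For $g\in\fn$, $x\in\fl$ and $a,b\in\fB$ we now get
\[
a[g,x]b=[g,axb]-[g,a]xb-ax[g,b]\in\fn.
\]
Hence $[g,x]\in\fn^\la$, and so $[\fl,\fn]=\fn^\la$.
For $\fn=\fg$ this says that $\fl$ is a Lie ideal.
The same arguments apply to $\fr$.
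Lemma \ref{L:double} and the Jacobi identity show that $\fr$ commutes with $\la(\fB)$, whence $[\fl,\fr]=\fr^\la=0$.
\end{proof}

\begin{proposition}\label{P:star}
In the metric setting, $\fl$ and $\fr$ are C*-algebras.
In the order setting, $\ol\fl=\fr$ and $x\ol x$ is a positive map for every $x\in\fl$.
\end{proposition}

\begin{proof}
In the metric setting both algebras are spanned by hermitian operators $i[h,k]$, so the Vidav--Palmer theorem applies.
In the order setting it is clear that $\ol\fl=\fr$.
For a Cuntz family $s_1,s_2$ put $N=\la(s_1)x\la(s_2^*)\in\fl$.
Then $N^2=0$, $N$ commutes with $\ol N$, and $N+\ol N\in\fd$.
Since $x=\la(s_1^*)(1+N)\la(s_2)$, we have $x\ol x=\Gamma_{s_1^*}\exp(N+\ol N)\Gamma_{s_2}$, which is positive.
\end{proof}

\section{Order isomorphisms and isometries}\label{s:split}

This section is devoted to the following two theorems.

\begin{theorem}\label{T:order}
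Let $\X$ and $\Y$ be operator systems and $\Phi\colon\X\otimes\fK\to\Y\otimes\fK$ be a linear order isomorphism.
Then there are decompositions $\X=\X_1\oplus\X_2$ and $\Y=\Y_1\oplus\Y_2$ into operator systems such that $\Phi$ restricts to a complete order isomorphism from $\X_1\otimes\fK$ onto $\Y_1\otimes\fK$ and to a complete order anti-isomorphism from $\X_2\otimes\fK$ onto $\Y_2\otimes\fK$.
\end{theorem}

\begin{theorem}\label{T:metric}
Let $\X$ be a unital operator space, $\Y$ be any operator space, and $\Phi\colon\X\otimes\fK\to\Y\otimes\fK$ be a surjective linear isometry.
Then there are decompositions $\X=\X_1\oplus\X_2$ and $\Y=\Y_1\oplus\Y_2$ into operator spaces such that $\Phi$ restricts to a complete isometry from $\X_1\otimes\fK$ onto $\Y_1\otimes\fK$ and to a complete anti-isometry from $\X_2\otimes\fK$ onto $\Y_2\otimes\fK$.
\end{theorem}

\subsection{Four ideals}

We use the order setting for Theorem \ref{T:order} and the metric setting for Theorem \ref{T:metric}.
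Conjugation by $\Phi$ identifies the Lie algebra of $\Y\otimes\fK$, together with its involution, with the Lie algebra $\fg$ of $\Z=\X\otimes\fK$.
Let $\la',\rho',\fl',\fr'$ be the objects of $\Y\otimes\fK$, transported to $\Z$ in this way.
By Proposition \ref{P:ideal}, each of
\[
\I_1=[\fl,\fl'],\qquad \I_2=[\fl,\fr'],\qquad \I_3=[\fr,\fl'],\qquad \I_4=[\fr,\fr']
\]
is a closed ideal in \emph{both} of the algebras that define it.
The ideals $\I_1\subseteq\fl'$ and $\I_2\subseteq\fr'$ of $\fl$ commute, so \eqref{eq:prod} gives $\I_1\I_2=\I_2\I_1=0$.
Arguing in the same way in $\fr$, $\fl'$ and $\fr'$, we obtain
\begin{equation}\label{eq:orth}
\I_j\I_k=\I_k\I_j=0\quad\text{for }(j,k)=(1,2),\ (3,4),\ (1,3),\ (2,4).
\end{equation}

Put $\Gamma=\Gamma_e$ and $x_0=1\otimes e$, and identify $\X$ with $\Gamma\Z=\X\otimes e$.
For $g\in\B(\Z)$ let $\ka(g)=\Gamma g|_{\X}\in\B(\X)$.
Set $\fl_e=\la(e)\fl\la(e)$ and $\fr_e=\rho(e)\fr\rho(e)$.
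Since $\fl$ commutes with $\rho(\fB)$ and $\fr$ commutes with $\la(\fB)$, we have
\begin{equation}\label{eq:act}
l(x\otimes k)=\ka(l)x\otimes ek\qand r(x\otimes k)=\ka(r)x\otimes ke\qquad(l\in\fl_e,\ r\in\fr_e).
\end{equation}
Thus $\ka$ is injective on $\fl_e$ and on $\fr_e$, and $\ka(gg')=\ka(g)\ka(g')$ whenever one of the factors lies in $\fl_e\cup\fr_e$.
Let $\A_j=\ka(\I_j)$.
It equals $\ka(\I_j\cap\fl_e)$ for $j=1,2$ and $\ka(\I_j\cap\fr_e)$ for $j=3,4$.
Hence the spaces $\A_j$ also satisfy \eqref{eq:orth}.

\subsection{The role of the unit}

A priori all four ideals could be zero.
The unit of $\X$ is used to show that they are large.

\begin{proposition}\label{P:key}
There is an idempotent $c\in\A_1\cap\A_4$ with $\id-c\in\A_2\cap\A_3$.
In the order setting, $c$ preserves adjoints.
\end{proposition}

\begin{proof}[Proof in the order setting]
\emph{Step 1: each $\A_j$ is closed.}
Let $l\in\fl_e$ and $z\ge0$, and put $V=\la(s_1)l+\la(s_2)$ for a Cuntz family $s_1,s_2$.
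By Proposition \ref{P:star} we have $V\ol Vz\ge0$, which by \eqref{eq:sigma} means that
\[
\begin{bmatrix}l\ol lz&lz\\ \ol lz&z\end{bmatrix}\ge0.
\]
Since $l\ol l=\Gamma l\ol l\Gamma$, it follows that $\|lz\|^2\le\|l\ol lz\|\,\|z\|\le\|\ka(l)\|^2\|z\|^2$.
By \eqref{eq:gen}, $\|l\|\le6\|\ka(l)\|$.
So $\A_1$ and $\A_2$ are closed, and so are their conjugates $\A_4$ and $\A_3$.

\emph{Step 2: $\ka$ is multiplicative on $\fl'$ modulo $\A_1+\A_3$.}
As $\I_1$ and $\I_3$ are ideals of $\fl'$, both $\A_1$ and $\A_3$ are invariant under left and right multiplication by $\ka(\fl')$.
For $g,g'\in\fl'$ we have
\[
(1-\Gamma)g'\Gamma=[g',\Gamma]\Gamma=\big([g',\la(e)]+[g',\rho(e)]\big)\Gamma,
\]
and the two commutators lie in $\I_1$ and $\I_3$.
Hence $\ka(gg')-\ka(g)\ka(g')=\ka(g(1-\Gamma)g')\in\A_1+\A_3$.

\emph{Step 3: $\id\in\A_1+\A_3$.}
Let $y_0=\Phi(x_0)$.
If $0\le x\le1$ in $\X$, then $y=\Phi(x\otimes e)$ satisfies $0\le y\le y_0$, and so
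\[
\|(1\otimes p_n^\perp)y\|^2\le\|y_0\|\,\|(1\otimes p_n^\perp)y_0(1\otimes p_n^\perp)\|.
\]
The right-hand side is independent of $x$ and tends to $0$.
Thus $\|\la'(p_n^\perp)\Gamma\|\to0$, and we may fix $n$ such that $P=\la'(p_n^\perp)$ satisfies $\|\ka(P)\|<1$.
By Step 2, $\ka(P)(\id-\ka(P))\in\A_1+\A_3$.
Multiplying by the Neumann series of $\ka(P)$ and using Step 1, we get $\ka(P)\in\A_1+\A_3$.
If $s$ is an isometry with $ss^*=p_n^\perp$ then $1=\la'(s^*)P\la'(s)$, and Step 2 gives $\id\in\A_1+\A_3$.

Write $\id=c_1+c_3$ with $c_j\in\A_j$.
Conjugating, we obtain $\id=c_4+c_2$ with $c_4=\ol{c_1}\in\A_4$ and $c_2=\ol{c_3}\in\A_2$.
By \eqref{eq:orth}, $c_1=c_1(c_4+c_2)=c_1c_4=(c_1+c_3)c_4=c_4$.
Then $c_3=c_2$, and $c=c_1$ is idempotent because $c_1c_2=0$.
\end{proof}

\begin{proof}[Proof in the metric setting]
Let $\X\subseteq\B(H)$ with $1=I_H$.
For a state $\omega$ of $\B(H)$, the functional $\omega\circ\Gamma$ has norm one and takes the value $1$ at $x_0$.
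Hence $\Gamma hx_0$ is selfadjoint in $\B(H)$ for hermitian $h$, and therefore
\begin{equation}\label{eq:sym}
\|\Gamma gx_0\|=\|\Gamma g^\dagger x_0\|\qquad(g\in\fg).
\end{equation}
Moreover, $h\mapsto\omega(\Gamma hx_0)$ is a state on $\fl$ and on $\fr$, so $\Gamma hx_0\ge0$ for positive $h$ in either algebra.

For each $j$ choose an approximate unit $(u^j_\al)_\al$ of positive contractions for $\I_j$, over a common directed set.
We take it quasicentral \cite{Arv} in $\fl$ for $j=1,2$, and in $\fr$ for $j=3,4$.

\emph{Step 1: $(1-u^1_\al-u^3_\al)x_0\to0$ and $(1-u^2_\al-u^4_\al)x_0\to0$.}
By \eqref{eq:orth}, $d_\al=1-u^1_\al-u^3_\al$ is a positive contraction in $\fl'$.
Fix $n$ and an isometry $s$ with $ss^*=p_n^\perp$, and put $g_\al=\la'(s)d_\al$.
Then
\[
[g_\al,\la(e)]=[\la'(s),\la(e)](1-u^1_\al)-\la'(s)[u^1_\al,\la(e)]\to0,
\]
since $[\la'(s),\la(e)]\in\I_1$.
Likewise $[g_\al,\rho(e)]\to0$, and so $[g_\al,\Gamma]\to0$.
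As $\la'(s)$ is isometric, \eqref{eq:sym} yields
\[
\limsup_\al\|d_\al x_0\|=\limsup_\al\|\Gamma g_\al x_0\|
=\limsup_\al\|\Gamma d_\al\la'(s^*)x_0\|\le\|\la'(p_n^\perp)x_0\|.
\]
The last term tends to $0$ as $n\to\infty$.
This proves the first limit, and the second follows by using $\rho'$ in place of $\la'$.

\emph{Step 2: $\|Tx_0\|\ge(\sqrt2-1)\|T\|$ for positive $T\in\fl_e$.}
We use the row identity for units from \cite{BN}.
Assume that $\|T\|=1$, put $R=(1-T^2)^{1/2}\in\fl$, and let $\delta>0$.
There is a unit vector $y\in\la(e)\Z$ with $\|Ry\|<\delta$: take it in the range of $f(T)$, where $f$ is continuous, $f(1)=1$, and $f$ is supported close to $1$.
For a Cuntz family $s_1,s_2$, the element $V=\la(s_1)T+\la(s_2)R$ of $\fl$ satisfies $V^\dagger V=1$, so it acts isometrically on $\Z$.
The element $z=\rho(s_1^*)y+\rho(s_2^*)x_0$ satisfies $\|z\|^2=\|yy^*+1\otimes e\|=2$.
By \eqref{eq:sigma},
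\[
\sqrt2=\|Vz\|=\left\|\begin{bmatrix}Ty&Tx_0\\ Ry&Rx_0\end{bmatrix}\right\|\le1+\|Tx_0\|+\delta.
\]
Now let $\delta\to0$.
The same estimate holds in $\fr_e$, with columns in place of rows.

\emph{Step 3.}
Adding the two limits of Step 1 and regrouping gives
\[
\Gamma(1-u^1_\al-u^2_\al)x_0+\Gamma(1-u^3_\al-u^4_\al)x_0\to0.
\]
By \eqref{eq:orth}, the operators in brackets are positive in $\fl$ and in $\fr$, respectively.
So both summands are positive in $\B(H)$, and each tends to $0$.
Step 2 now gives $\|\la(e)(1-u^1_\al-u^2_\al)\la(e)\|\to0$.
A sum of two closed ideals of a C*-algebra is closed, so $\la(e)\in\I_1+\I_2$.
Similarly $\rho(e)\in\I_3+\I_4$.
Thus $\id=c_1+c_2=c_3+c_4$ with $c_j\in\A_j$.
By \eqref{eq:orth}, $c_1=c_1c_4=c_4$, and $c=c_1$ has the required properties.
\end{proof}

\subsection{The splitting}

\begin{proof}[Proof of Theorems \ref{T:order} and \ref{T:metric}]
Let $c$ be as in Proposition \ref{P:key}, and choose $l\in\I_1\cap\fl_e$ and $r\in\I_4\cap\fr_e$ with $\ka(l)=\ka(r)=c$.
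By the injectivity of $\ka$, we have $\la(e)-l\in\I_2$ and $\rho(e)-r\in\I_3$.
Put
\[
L_n=\sum_{i=1}^n\la(e_{i1})\,l\,\la(e_{1i})\in\I_1\qand R_n=\sum_{j=1}^n\rho(e_{1j})\,r\,\rho(e_{j1})\in\I_4.
\]
By \eqref{eq:act}, $L_n(x\otimes k)=cx\otimes p_nk$ and $R_n(x\otimes k)=cx\otimes kp_n$.
The complementary idempotents $L_n'=\la(p_n)-L_n$ and $R_n'=\rho(p_n)-R_n$ lie in $\I_2$ and $\I_3$.

\emph{Step 1: the decomposition of $\X$.}
In the order setting, $R_n=\ol{L_n}$ and $R_n'=\ol{L_n'}$.
By Proposition \ref{P:star}, the maps $L_nR_n$ and $L_n'R_n'$ are positive.
On $M_n(\X)$ they are the amplifications of $c$ and $\id-c$, which are therefore completely positive.

In the metric setting, \eqref{eq:orth} shows that $L_n,L_n',R_n,R_n'$ are projections in the respective C*-algebras.
For a Cuntz family $s_1,s_2$, put
\[
V=\la(s_1)L_n+\la(s_2)L_n'\in\fl\qand W=\rho(s_1^*)R_n+\rho(s_2^*)R_n'\in\fr.
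\]
Then $V^\dagger V=\la(p_n)$ and $W^\dagger W=\rho(p_n)$, so $VW$ is isometric on $M_n(\X)$.
For $z\in M_n(\X)$, the element $VWz$ corresponds under \eqref{eq:sigma} to the diagonal matrix with entries $c^{(n)}z$ and $z-c^{(n)}z$.
Hence $\|z\|=\max\{\|c^{(n)}z\|,\|z-c^{(n)}z\|\}$.

In both settings we obtain $\X=\X_1\oplus\X_2$, where $\X_1=c\X$ and $\X_2=(\id-c)\X$.

\emph{Step 2: the decomposition of $\Y$.}
The projection $E=c\otimes\id$ on $\Z$ is the strong limit of both $(L_n)$ and $(R_n)$.
Since $L_n\in\fl'$ and $R_n\in\fr'$, it commutes with $\rho'(\fB)$ and with $\la'(\fB)$.
Thus $\Phi E\Phi^{-1}=c'\otimes\id$ for an idempotent $c'$ on $\Y$.
In the order setting $E$ and $1-E$ are positive, so $c'$ and $\id-c'$ are completely positive.
In the metric setting $E$ is an M-projection, and hence so is every amplification of $c'$.
Therefore $\Y=\Y_1\oplus\Y_2$ with $\Phi(\X_i\otimes\fK)=\Y_i\otimes\fK$.

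\emph{Step 3: the first summand.}
Fix a Cuntz family $s_1,\dots,s_m$.
Let $\sigma$ be the map \eqref{eq:sigma}, and let $\sigma'$ be defined in the same way from $\la'$ and $\rho'$.
For $\mathbf z\in M_m(\Z)$, the element $\sigma'(\mathbf z)$ is positive exactly when $\Phi^{(m)}(\mathbf z)$ is (order setting), or has the same norm as $\Phi^{(m)}(\mathbf z)$ (metric setting).
Define $U,U^\sharp\in\I_1$ and $V,V^\sharp\in\I_4$ by
\begin{align*}
U&=\sum_i\la'(s_i)L_n\la(s_i^*), & U^\sharp&=\sum_i\la(s_i)L_n\la'(s_i^*),\\
V&=\sum_j\rho'(s_j^*)R_n\rho(s_j), & V^\sharp&=\sum_j\rho(s_j^*)R_n\rho'(s_j).
\end{align*}
Let $\mathbf z=[z_{ij}]\in M_m(\X_1\otimes\fK)$ and $\mathbf z_n=[L_nR_nz_{ij}]$, so that $\mathbf z_n\to\mathbf z$.
The ideal $\I_1$ commutes with $\rho$ and $\rho'$, and $\I_4$ commutes with $\la$ and $\la'$.
It follows that
\begin{equation}\label{eq:UV}
UV\sigma(\mathbf z)=\sigma'(\mathbf z_n)\qand U^\sharp V^\sharp\sigma'(\mathbf z)=\sigma(\mathbf z_n).
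\end{equation}

In the order setting $V=\ol U$ and $V^\sharp=\ol{U^\sharp}$, so $UV$ and $U^\sharp V^\sharp$ are positive maps.
Letting $n\to\infty$ in \eqref{eq:UV}, we see that $\sigma(\mathbf z)\ge0$ if and only if $\sigma'(\mathbf z)\ge0$.

In the metric setting, write $U=\sum_i(\la'(s_i)L_n)(L_n\la(s_i^*))$, where all factors are in $\I_1$.
Computing the adjoints of the factors in $\fl'$ and in $\fl$ gives $U^\dagger=U^\sharp$.
So $U^\dagger U=\sum_i\la(s_i)L_n\la(s_i^*)$ is a projection, and $U$ and $U^\sharp$ are contractions.
The same is true of $V$ and $V^\sharp$.
Letting $n\to\infty$ in \eqref{eq:UV} gives $\|\sigma(\mathbf z)\|=\|\sigma'(\mathbf z)\|$.

Thus the restriction of $\Phi$ to $\X_1\otimes\fK$ is a complete order isomorphism, respectively a complete isometry.

\emph{Step 4: the second summand.}
Compose $\Phi$ with the transposition $\Y\otimes\fK\to\Y^{\op}\otimes\fK$.
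This interchanges $\fl'$ with $\fr'$, hence $\I_1$ with $\I_2$ and $\I_3$ with $\I_4$.
Step 3 now applies to $\id-c$, and the proof is complete.
\end{proof}

\section{Characterisations of $\Delta$-equivalence}\label{s:delta}

If $\eps\in\T$ is a selfadjoint unitary that is central in $\cenv(\T)$, then $\eps\T$ is an operator subsystem of $\cenv(\T)$.
Such changes of unit are studied in \cite[Section 4]{BN}.

\begin{proposition}\label{P:twist}
Let $\S$ and $\T$ be operator systems.
There is a hermitian complete isometry $\Phi$ from $\S\otimes\fK$ onto $\T\otimes\fK$ if and only if $\S\sim_\Delta\eps\T$ for some selfadjoint unitary $\eps\in\T$ that is central in $\cenv(\T)$.
If $\Phi$ is positive, then $\S\sim_\Delta\T$.
\end{proposition}

\begin{proof}
Sufficiency follows from (F1), because multiplication by $\eps$ is a hermitian complete isometry.

Given $\Phi$, fact (F2) and the universal property of the ternary envelope \cite{Ham} extend it to a ternary isomorphism $\Theta$ from $\cenv(\S)\otimes\fK$ onto $\fC=\cenv(\T)\otimes\fK$.
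The map $x\mapsto\Theta(x^*)^*$ is another such extension, so $\Theta$ is hermitian.
Hence $u=\Theta^{**}(1)$ is a selfadjoint unitary in $\fC^{**}$.
The map $\pi=u\Theta$ satisfies $\pi(x^*y)=\Theta(x)^*\Theta(y)=\pi(x)^*\pi(y)$, so it is a $*$-isomorphism onto $\fC$.
From $u\pi(x)=\Theta(x^*)^*=\pi(x)u$ and $u\fC=\fC$ we see that $u$ is a central multiplier of $\fC$.
Thus $u=\eps\otimes1$ for a central selfadjoint unitary $\eps\in\cenv(\T)$.
For $y\in\fC$ we have
\[
\Phi(1\otimes p_n)y=u\pi(1\otimes p_n)y\to uy.
\]
Taking $y=1\otimes e$ shows that $\eps\in\T$, and that $\eps=1$ if $\Phi$ is positive.

Now $\mathcal W=\eps\T\otimes\fK$ equals $\pi(\S\otimes\fK)$.
Represent $\fC$ faithfully on a Hilbert space $H$, and consider the C*-algebra
\[
\A=\{a\in\fC\mid a\mathcal W+\mathcal Wa\subseteq\mathcal W\}.
\]
It contains $1\otimes\fK$ and $\pi(1\otimes\fK)$.
Put $f=1\otimes e$, $q=\pi(1\otimes e)$ and $\M=f\A q\subseteq\B(qH,fH)$.
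Then $f\mathcal Wf$ and $q\mathcal Wq$ are unital complete order copies of $\eps\T$ and $\S$, and $\M$ is a TRO with
\[
\M^*(f\mathcal Wf)\M\subseteq q\mathcal Wq\qand\M(q\mathcal Wq)\M^*\subseteq f\mathcal Wf.
\]
Finally, $q=\lim_n\sum_{i\le n}q(1\otimes e_{i1})(1\otimes e_{1i})q$ lies in the closed span of $\M^*\M$.
Using $\pi(1\otimes e_{i1})$ instead, we see that $f$ lies in the closed span of $\M\M^*$.
Hence $\S\sim_\Delta\eps\T$.
\end{proof}

\begin{theorem}\label{T:main}
Let $\S$ and $\T$ be operator systems.
The following are equivalent:
\begin{enumerate}
\item[(i)] there are decompositions $\S=\S_1\oplus\S_2$ and $\T=\T_1\oplus\T_2$ with $\S_1\sim_\Delta\T_1$ and $\S_2\sim_\Delta\T_2^{\op}$;
\item[(ii)] there is a positive linear isometry from $\S\otimes\fK$ onto $\T\otimes\fK$;
\item[(iii)] $Q(\S\otimes\fK)$ and $Q(\T\otimes\fK)$ are affinely homeomorphic.
\end{enumerate}
Moreover, $\S\sim_\Delta\T$ if and only if the isometry in {\rm(ii)} can be chosen $2$-positive, if and only if it can be chosen $2$-contractive.
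\end{theorem}

\begin{proof}
Write $Q=Q(\S\otimes\fK)$ and $Q'=Q(\T\otimes\fK)$.

[(i)$\Rightarrow$(ii)]: Apply (F1) to each summand, and compose with the transposition on the second.

[(ii)$\Rightarrow$(iii)]: Let $\Phi$ be the isometry; clearly $\Phi^*(Q')\subseteq Q$.
Suppose that $\Phi^*f\in Q$.
Then $\|f\|=\lim_nf(a_n)$, where the $a_n=\Phi(1\otimes p_n)$ are positive contractions.
Let $F$ be a norm preserving extension of $f$ to a unital C*-algebra containing $\T\otimes\fK$.
Since $\|a_n+\zeta(1-a_n)\|\le1$ for $|\zeta|=1$, we get $F(1-a_n)\to0$.
So $F(1)=\|F\|$ and $f$ is positive.
Thus $\Phi^*(Q')=Q$.
Note that this also shows that $\Phi$ is an order isomorphism.

[(iii)$\Rightarrow$(i)]: Let $\Psi\colon Q'\to Q$ be an affine homeomorphism.
We claim that the extreme point $f=\Psi^{-1}(0)$ is zero.
For a projection $p\in\fB$, the functionals $f_t=f\circ\Gamma_{\exp(itp)}$ are extreme points of $Q'$, so $\|\Psi(f_t)\|\in\{0,1\}$.
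The curve $t\mapsto f_t$ is a trigonometric polynomial, and so it lies in a finite dimensional affine subspace.
The affine function $\|\Psi(\cdot)\|$ is therefore continuous along it.
Hence $\Psi(f_t)=0$, and $f_t=f$ for all $t$.
In particular $f$ is invariant under conjugation by every selfadjoint unitary of $\fB$.
The numbers $f(1\otimes e_{ii})$ are then equal and have sum $\|f\|$, so $f=0$.

It follows that $\Psi$ is induced by a linear order isomorphism $\Phi\colon\S\otimes\fK\to\T\otimes\fK$ that is isometric on selfadjoint elements.
Theorem \ref{T:order} gives decompositions of $\S$ and $\T$ and, after a transposition, complete order isomorphisms
\[
\S_1\otimes\fK\to\T_1\otimes\fK\qand\S_2\otimes\fK\to\T_2^{\op}\otimes\fK.
\]
These maps and their inverses send each $1\otimes p_n$ to a contraction.
Being completely positive, they are completely contractive \cite[Proposition 3.6]{Pau}, and hence completely isometric.
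Now (i) follows from Proposition \ref{P:twist}.

For the last assertion, the forward implications are (F1).
Conversely, a map $\Phi$ as in (ii) is an isometric order isomorphism, so it splits as above.
Suppose that $\S_2\ne0$, and put $z_{ij}=1_{\S_2}\otimes e_{ij}$ for $i,j\le2$.
Then $[z_{ij}]$ is positive of norm $2$, while $[z_{ji}]$ has norm $1$ and is not positive.
Since $\Phi$ is a complete order anti-isomorphism and a complete anti-isometry on this summand, $[\Phi(z_{ij})]$ is not positive and $\|[\Phi(z_{ji})]\|=2$.
So if $\Phi$ is $2$-positive or $2$-contractive, then $\S_2=0=\T_2$ and $\S\sim_\Delta\T$.
\end{proof}

\begin{corollary}
Let $\S$ be an operator system each of whose direct summands is $\Delta$-equivalent to its opposite.
Then an operator system $\T$ is $\Delta$-equivalent to $\S$ if and only if $Q(\S\otimes\fK)$ and $Q(\T\otimes\fK)$ are affinely homeomorphic.
\end{corollary}

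\begin{proof}
In Theorem \ref{T:main}(i) we have $\S_2\sim_\Delta\S_2^{\op}\sim_\Delta\T_2$.
Apply (F1) to the summands and Proposition \ref{P:twist} to the direct sum.
\end{proof}

The hypothesis holds for function systems.
It also holds for graph operator systems, whose direct summands correspond to unions of connected components and are invariant under transposition.

\section{Examples}\label{s:ex}

The following examples show that no ingredient of Theorem \ref{T:main} can be discarded.

\begin{example}[Positivity]\label{E:herm}
Let $\Omega=\{(\pm1,w)\mid w^3=1\}\subseteq\mathbb R\times\mathbb C$, with coordinate functions $\eps$ and $\zeta$, and put
\[
\S={\rm span}\{1,\eps,\zeta,\ol\zeta\}\qand\T=\eps\S={\rm span}\{1,\eps,\eps\zeta,\eps\ol\zeta\}
\]
inside ${\rm C}(\Omega)$.
Multiplication by $\eps$ is a hermitian complete isometry from $\S$ onto $\T$, and it induces one between the stabilisations.
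The state space of $\S$ is the convex hull of $\Omega$, a triangular prism.
The state space of $\T$ is the convex hull of the points $\pm(1,w)$, an octahedron.
By (F3), $\S$ and $\T$ are not $\Delta$-equivalent.
Hence the implication (iii)$\Rightarrow$(i) of \cite[Theorem 3.8]{EKT} fails.
Since function systems coincide with their opposites, condition (i) of Theorem \ref{T:main} fails as well.
An earlier example of two non-isomorphic operator system structures with the same norms and involution is in \cite[Section 4]{BN}.
\end{example}

\begin{example}[The norm]
Let
\[
\S=\{x\in\mathbb C^4\mid x_1+x_3=x_2+x_4\}\qand\T=\{y\in\mathbb C^4\mid y_1+2y_3=y_2+2y_4\}.
\]
Multiplication by $(1,1,\frac12,\frac12)$ is a complete order isomorphism from $\S$ onto $\T$, and likewise for the stabilisations.
The state space of $\S$ is a parallelogram, while that of $\T$ is a quadrilateral that is not a parallelogram.
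By (F3), condition (i) of Theorem \ref{T:main} fails.
\end{example}

\begin{example}[The opposite]
A. Connes \cite{Con2} constructed a type III factor $\mathcal N$ with separable predual that is not anti-isomorphic to itself.
Transposition is a positive isometry from $\mathcal N\otimes\fK$ onto $\mathcal N^{\op}\otimes\fK$.
If $\mathcal N\sim_\Delta\mathcal N^{\op}$, then these unital C*-algebras would be strongly Morita equivalent.
This would give $\mathcal N^{\op}\simeq pM_n(\mathcal N)p\simeq\mathcal N$ for some non-zero projection $p$, which is impossible.
\end{example}

\begin{example}[The unit]\label{E:unit}
For a Banach space $F$, let ${\rm MIN}(F)$ be its minimal operator space structure.
It embeds in a commutative C*-algebra, so for every operator space $\mathcal W$ the space ${\rm MIN}(F)\otimes\mathcal W$ is isometric to the injective Banach space tensor product of $F$ and $\mathcal W$.
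Put
\[
\X={\rm MIN}(\fB\otimes\fK)\qand\Y={\rm MIN}(\fK)\otimes\fB.
\]
Both $\X\otimes\fK$ and $\Y\otimes\fK$ are isometric to the injective tensor product of the Banach spaces $\fB\otimes\fK$ and $\fK$.
The space $\X\otimes\fK$ and its opposite embed completely isometrically in nuclear C*-algebras.
If the conclusion of Theorem \ref{T:metric} held for some isometry between the stabilisations, then $\Y$ would embed in one too.
But $\Y$ contains $\fB$, which is not exact \cite{Pis}.

Now replace $\X$ by the selfadjoint space of matrices $\left[\begin{smallmatrix}0&x\\ y^*&0\end{smallmatrix}\right]$ with $x,y\in\X$, and do the same for $\Y$.
The resulting stabilisations have zero cones and are linked by a hermitian, hence positive, surjective isometry.
One of them is exact and the other is not.
So Theorem \ref{T:main} does not extend to the non-unital operator systems of \cite{Wer,CS}.
\end{example}

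\end{document}
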